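\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\E}{{\mathbf e}}
\newcommand{\CI}{{\cal I}}
\newcommand{\CT}{{\cal T}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CZ}{{\cal Z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\bf The Enriques Calabi--Yau at finite string coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sum over all genera of the fibre amplitudes of the Enriques Calabi--Yau, which were computed by Klemm and Mari\~no. The partition function $Z$ is an infinite product which converges near large radius. We prove that, for every real string coupling $\lambda$, its square continues to a meromorphic function of the ten K\"ahler parameters on the whole tube domain, and we find all its zeros and poles. They are labelled by roots of a lattice of signature $(3,11)$ and they move with $\lambda$. This determines the exact region of convergence of the Gopakumar--Vafa expansion. For $\lambda=2\pi p/N$ the function $Z^2$ is an automorphic form of weight $-4$, and all couplings with the same denominator are related by exact dualities. For odd $N$, the geometric and the Borcherds--Harvey--Moore reductions, summed over all genera, are two expansions of this one form. The case $\lambda=0$ is the genus one result of Borcherds and of Harvey and Moore.
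\end{abstract}

\tableofcontents

\section{Introduction}

The Gopakumar--Vafa formula \cite{gv} sums the genus expansion of topological string theory one curve class at a time. It gives an infinite product, whose expansion is tied to the large radius limit. The individual amplitudes $F_g$ are understood much more globally. Mirror symmetry continues them over the K\"ahler moduli space, where they have modular properties and become singular when branes become massless. It is natural to ask whether the sum over all genera has a description of this kind. We answer this question for the fibre classes of the Enriques Calabi--Yau.

This threefold is the free quotient $({\rm K3}\times{\mathbb T}^2)/\ZZ_2$ of the FHSV model \cite{fhsv}. Its genus one amplitude is governed by Borcherds' automorphic form $\Phi$ \cite{b1,hm}. Klemm and Mari\~no \cite{km} used heterotic/type II duality to compute the fibre amplitudes in all genera. They found two formulae, the geometric reduction and the Borcherds--Harvey--Moore (BHM) reduction, adapted to two different cusps. The first one was studied in low genus in \cite{mp}, and it was written as a product in \cite{gkmw}, where the total space was solved up to genus six. It was proved in Gromov--Witten theory by Oberdieck \cite{o}. Oberdieck and Williams \cite{ow} then showed that the amplitudes are quasimodular theta lifts for $O(2,10)$. These are the strongest global results known to us, and they hold genus by genus. Only in genus one were the two reductions known to be expansions of a single holomorphic automorphic form \cite{b2,km}.

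In this paper we obtain global results for the full partition function $Z$. Let $t$ be the complexified K\"ahler class of the fibre, and write the string coupling as $\lambda=2\pi\alpha$. We prove the following.
\begin{enumerate}
\item For every real $\alpha$, the function $Z^2$ is meromorphic on the whole tube domain of $t$. No Diophantine condition on $\alpha$ is needed. The divisor is given explicitly in (\ref{divisor}).
\item For $0\le\alpha\le1$, the instanton expansion of $\log Z$ converges absolutely if and only if $({\rm Im}\,t)^2>1-\alpha+\alpha^2$.
\item For $\alpha=p/N$ in lowest terms, $Z^2$ is an automorphic form of weight $-4$. Up to a change of cusp and a constant, it depends only on $N$. If $pp'\equiv-1$ mod $N$, then
\be
\label{inversion}
(N^2t^2)^4\,Z\Bigl({p'\over N},-{t\over N^2t^2}\Bigr)^2=(-1)^N\,Z\Bigl({p\over N},t\Bigr)^2 .
\ee
\item The all-genus BHM reduction is finite at a rational coupling exactly when $N$ is odd. It is then the expansion of the same automorphic form at another cusp.
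\end{enumerate}

Our method is to write $\log|Z|$ as a one-loop integral in which $\lambda$ is kept finite, and it builds on several earlier ideas. The integrand is of the Melvin type used in \cite{no,aa} to generate heterotic topological amplitudes. We evaluate it by unfolding \cite{dkl}, and we analyze its singularities in the manner of \cite{b2}. At rational coupling it is an ordinary Borcherds lift, but at irrational coupling it is not. Kawai and Yoshioka \cite{ky} proposed that partition functions of K3 fibrations should be viewed as Borcherds-like products with the coupling as an extra variable. As far as we know, neither the continuation nor the dualities above have been obtained before.

The arguments are mathematical and do not assume any string duality. They concern fibre classes and real coupling only. We prove nothing about classes of positive degree over the base, and we do not identify $Z$ with the Borel sums studied in resurgence \cite{gkkm}.

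The paper is organized as follows. Section 2 reviews the fibre amplitudes and introduces the lattice which controls them. In section 3 we evaluate the one-loop integral and find the zeros and poles of $Z$. Section 4 is devoted to rational couplings and to the BHM reduction. Appendix A contains the facts we need about theta functions, and Appendix B contains the convergence estimates.

\section{The fibre amplitudes of the FHSV model}

\subsection{The geometric reduction}

Modulo torsion, the second homology of the Enriques fibre is $L=\Gamma^{1,1}\oplus E_8(-1)$. Let ${\cal C}$ be the component of $\{y^2>0\}\subset L\otimes\IR$ containing the K\"ahler classes. The moduli lie in the tube domain
\be
\CT=\{t=x+iy:\ x\in L\otimes\IR,\ y\in{\cal C}\},\qquad Y=y^2 .
\ee
We write $\beta>0$ for a nonzero $\beta\in L$ in the closure of ${\cal C}$. We put $\E(w)=e^{2\pi iw}$, $\tau=\tau_1+i\tau_2$, $q=\E(\tau)$ and $\zeta=\E(z)$. Define
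\be
\label{psi}
\psi(z,\tau)=\prod_{n\ge1}{(1-q^{2n})^4\over(1-q^n)^{12}(1-\zeta q^{2n-1})^2(1-\zeta^{-1}q^{2n-1})^2}=\sum_{m\ge0}C_m(z)\,q^m .
\ee
The geometric reduction of \cite{km}, summed over the genus, is
\be
\label{free}
F(\alpha,t)=8\sum_{\beta>0}\ \sum_{k>0\ {\rm odd}}{1\over k}\,C_{\beta^2/2}(k\alpha)\,\E(k\beta\cdot t),\qquad Z=e^F .
\ee
The coefficient of $\lambda^{2g-2}\E(\beta\cdot t)$ in $F$ is the genus $g$ Gromov--Witten invariant of the threefold in the fibre class $\beta$. This is Theorem 1.1 of \cite{o}, together with the fact that these invariants are four times those of the local Enriques surface \cite{mp}. For example $8C_1(\alpha)=128-16\,(2\sin{\lambda\over2})^2$.

Each $C_m$ is a Laurent polynomial in $\zeta$ of degree $m$ with nonnegative coefficients. For real $\alpha$ we thus have, by Appendix A,
\be
\label{growth}
|C_m(\alpha)|\le C_m(0)\le{\rm const}\cdot e^{2\pi\sqrt{2m}} .
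\ee
Now $\beta\cdot y\ge\sqrt{\beta^2Y}$, and the number of $\beta>0$ with $\beta\cdot y\le R$ grows polynomially in $R$. Hence (\ref{free}) converges absolutely for $Y>1$, and so do its derivatives in $\alpha$. In this region $F$ is a smooth periodic function of $\lambda$, with Taylor series $\sum_g F_g(t)\lambda^{2g-2}$. For non-real $\alpha$ the monomials $\E(\pm\alpha\beta^2/2+\beta\cdot t)$ in (\ref{free}) are unbounded, which is why we take $\alpha$ real.

\subsection{The charge lattice}

Let $\Lambda$ be the lattice of vectors $\xi=(r,h,a,b,\beta)\in\ZZ^4\oplus L$, with
\be
\xi^2=\langle\xi,\xi\rangle=\beta^2+ab-rh .
\ee
It has signature $(3,11)$. After doubling the norm, it is the Narain lattice $\Gamma^{1,1}\oplus\Gamma^{1,1}(2)\oplus E_8(-2)$ of the FHSV model plus one more copy of $\Gamma^{1,1}$. We call $\xi$ a {\it root} if $\xi^2=-1$. We need three mutually orthogonal vectors,
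\be
\label{vectors}
\delta=(0,0,-1,1,0),\qquad \nu_\alpha=(0,2\alpha,1,1,0),\qquad \omega_\alpha(t)=(1,\,t^2+\alpha^2,\,\alpha,\,\alpha,\,t).
\ee
They satisfy $\delta^2=-1$, $\nu_\alpha^2=1$, $\omega_\alpha^2=0$ and $\langle\omega_\alpha,\bar\omega_\alpha\rangle=2Y$. With the abbreviations
\be
s=r\alpha,\qquad \mu=\tfrac12\bigl((a+b)\alpha-r\alpha^2-h\bigr),
\ee
their products with $\xi$ are
\be
\label{products}
\langle\xi,\delta\rangle={a-b\over2},\qquad \langle\xi,\nu_\alpha\rangle={a+b\over2}-s,\qquad W_\xi:=\langle\xi,\omega_\alpha(t)\rangle=\mu+\beta\cdot t-{r\over2}t^2 .
\ee

For $\xi^2$ odd we define a sign,
\be
\label{sign}
\epsilon(\xi)=\begin{cases}+1&\text{if $a-b$ is odd, or if $r$ and $h$ are both even},\\ -1&\text{otherwise},\end{cases}
\ee
and a weight,
\be
\label{kappa}
\kappa_\alpha(\xi)=\begin{cases}\epsilon(\xi)\,(a-b)&\text{if } b<r\alpha<a,\\[1mm]
\epsilon(\xi)\Bigl({a-b\over2}-{N\over4}\Bigr)&\text{if } b=r\alpha<a\le b+N,\\[1mm]
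0&\text{otherwise}.\end{cases}
\ee
Here $N$ is the denominator of $\alpha$. The second case does not occur for irrational $\alpha$, since $r=b=0$ makes $\xi^2$ even. We set $\kappa_\alpha(\xi)=0$ for $\xi^2$ even. Both $\epsilon$ and $\kappa_\alpha$ are independent of $\beta$ and depend on $h$ only through its parity.

\subsection{The modular images of the helicity generating function}

For $M\in{\rm SL}(2,\ZZ)$ with bottom row $(c,d)$, put
\be
(\phi|M)(z,\tau)=(c\tau+d)^4\,\E\Bigl({cz^2\over2(c\tau+d)}\Bigr)\,\phi\Bigl({z\over c\tau+d},M\tau\Bigr).
\ee
The function $\psi$ is invariant under $\Gamma_0(2)$, so $\psi|M$ depends only on $(c,d)$ mod $2$. We denote it by $\psi_{cd}$, and we set $\psi_{00}=0$. In Appendix A we show that
\be
\label{expansion}
\psi_{rl}=\phi_{r0}+(-1)^l\phi_{r1},\qquad
\phi_{rh}={1\over4\eta^{12}}\sum_{\substack{b<\sigma<a\\ ab+rh\ {\rm odd}}}\epsilon\,(a-b)\,\zeta^{(a+b)/2}q^{-ab/2},
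\ee
whenever $\sigma={\rm Im}\,z/\tau_2$ is not an integer.

We will evaluate these functions with real characteristics,
\be
\phi[s,s'](\tau)=\E\bigl(-\tfrac12s(s\tau+s')\bigr)\,\phi(s\tau+s',\tau).
\ee
Checking on the generators $S$ and $T$, one finds
\be
\label{charlaw}
\phi[s,s'](M\tau)=(c\tau+d)^{-4}\,(\phi|M)[(s,s')M](\tau).
\ee

The functions $\psi_{rl}$ have poles, and one might expect small denominators. These are absent because the sum in (\ref{free}) is over odd $k$. By Appendix A, the poles of $\psi_{rl}[s,s']$ are at the points $(s,s')=(n,m)\in\ZZ^2$ with $nl-mr$ odd. For such a point,
\be
1\le|nl-mr|=|(n-r\alpha)l-(m-l\alpha)r| ,
\ee
so its distance from $(r\alpha,l\alpha)$ is at least $(r^2+l^2)^{-1/2}$. The estimate (\ref{polebound}) then gives, for all real $\alpha$ and all $\tau$ in the standard fundamental domain $\CF$,
\be
\label{bound}
\bigl|\psi_{rl}[r\alpha,l\alpha](\tau)\bigr|\le{\rm const}\cdot(r^2+l^2)\,e^{\pi\tau_2}.
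\ee

We claim that, for all integers $r,l$,
\be
\label{rowexp}
\psi_{rl}[r\alpha,l\alpha]={1\over4\eta^{12}}\sum_{a,b\in\ZZ}\ \sum_{h=0,1}\kappa_\alpha\;\E(l\mu)\,q^{(a-s)(s-b)/2}.
\ee
If $s=r\alpha\notin\ZZ$, this is just (\ref{expansion}). If $s\in\ZZ$, we use (\ref{expansion}) with $\sigma$ slightly larger than $s$ and let $\sigma\downarrow s$. Only the row $b=s$ needs care. It is empty for irrational $\alpha$, so let $\alpha=p/N$. The shift
\be
\label{shift}
(a,h)\to(a+N,\,h+p)
\ee
preserves $\mu$ and the parity of $ab+rh$. It multiplies $\epsilon=-(-1)^{a+b+(r+1)(h+1)}$ by $(-1)^{N+(r+1)p}$, and this factor is $-1$. Indeed, $N$ divides $r$. If $N$ is even, then $r$ is even and $p$ is odd. If $N$ is odd, then $r$ must be odd, because otherwise $r$ and $b$ are both even and the row is empty. The row therefore splits into the Abel sums
\be
\lim_{w\to1}\ \sum_{j\ge0}(-w)^j(a-b+Nj)={a-b\over2}-{N\over4},\qquad 0<a-b\le N .
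\ee
This is the second case of (\ref{kappa}), and (\ref{rowexp}) follows.

\section{Heterotic computation at finite coupling}

\subsection{The one-loop integral}

Let $\|v\|^2=2(v\cdot y)^2/Y-v^2$ be the positive definite form on $L\otimes\IR$ associated to $y$. The Siegel theta functions
\be
\label{theta}
\theta_{r,l}(\tau)=\sum_{\beta\in L}\E\Bigl(-{\tau_1\over2}(rx-\beta)^2+{i\tau_2\over2}\|rx-\beta\|^2+l\,x\cdot\bigl(\beta-{r\over2}x\bigr)\Bigr)
\ee
transform as $(\sqrt{\tau_2}\,\theta_{r,l})(M\tau)=(c\tau+d)^4\,(\sqrt{\tau_2}\,\theta_{(r,l)M})(\tau)$. This is the usual consequence of Poisson summation for an even unimodular lattice of signature $(1,9)$ \cite{b2}. We define
\be
\label{integrand}
\CI_{r,l}=\sqrt{Y\tau_2\over2}\;\exp\Bigl(-{\pi Y|r\tau+l|^2\over2\tau_2}\Bigr)\,\theta_{r,l}\;\psi_{rl}[r\alpha,l\alpha],\qquad \CI=\sum_{(r,l)\in\ZZ^2}\CI_{r,l}.
\ee
The sum converges absolutely by (\ref{bound}). By (\ref{charlaw}) we have $\CI_{r,l}(M\tau)=\CI_{(r,l)M}(\tau)$. In particular $\CI$ is modular invariant and $\CI_{-r,-l}=\CI_{r,l}$. The one-loop integral is
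\be
\label{integral}
I(\alpha,t)=\lim_{R\to\infty}\Bigl(\int_{\CF_R}{d^2\tau\over\tau_2^2}\,\CI-{1\over2}\log R\Bigr),\qquad \CF_R=\CF\cap\{\tau_2\le R\}.
\ee
We first evaluate it at large radius, and then find its singularities everywhere.

\subsection{The large radius region}

Assume $Y>2$. By (\ref{bound}), the sum of the $|\CI_{r,l}|$ with $r\ne0$ decays exponentially as $\tau_2\to\infty$. Removing the cutoff for these terms thus changes the integral by $o(1)$. Only pairs $(r,l)=k(c,d)$ with $k>0$ odd and $c,d$ coprime contribute, and the corresponding images of $\CF$ cover the strip $|\tau_1|\le1/2$ twice. Hence
\be
\label{unfold}
\int_{\CF_R}{d^2\tau\over\tau_2^2}\,\CI=2\sum_{k>0\ {\rm odd}}\int_0^R{d\tau_2\over\tau_2^2}\int_{-1/2}^{1/2}d\tau_1\ \CI_{0,k}+o(1).
\ee
The $\tau_1$ integral picks the coefficient $C_{\beta^2/2}(k\alpha)$ for each $\beta$. For $\beta\ne0$ the remaining integral tends to
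\be
\sqrt{Y\over2}\int_0^\infty{d\tau_2\over\tau_2^{3/2}}\exp\Bigl(-{\pi k^2Y\over2\tau_2}-{2\pi\tau_2(\beta\cdot y)^2\over Y}\Bigr)={1\over k}\,e^{-2\pi k|\beta\cdot y|}.
\ee
By (\ref{growth}) we may sum over $k$ and $\beta$, and these terms add up to $\frac12{\rm Re}\,F$. The term $\beta=0$ gives
\be
\sqrt2\int_0^{R/Y}{dw\over w^{3/2}}\sum_{k>0\ {\rm odd}}e^{-\pi k^2/2w}={1\over2}\log{R\over Y}+c_0+o(1),
\ee
since the sum equals $\frac14\sqrt{2w}$ up to terms exponentially small at large $w$. The constant $c_0$ depends neither on $t$ nor on $\alpha$. We conclude that
\be
\label{logZ}
{|Z(\alpha,t)|\over Y}=\exp\bigl(2I(\alpha,t)-2c_0\bigr)
\ee
for $Y>2$.

\subsection{The sum over charges}

Now let $t\in\CT$ be arbitrary. We fix $r$, insert (\ref{rowexp}) in (\ref{integrand}), and put $\mu'=\mu+x\cdot\beta-\frac r2x^2$. Poisson summation gives
\be
\sqrt{Y\over2\tau_2}\sum_{l\in\ZZ}e^{-\pi Y(l+r\tau_1)^2/2\tau_2}\,\E(l\mu')=\sum_{\mu''\in\mu'+\ZZ}e^{-2\pi\tau_2\mu''^2/Y}\,\E(-r\tau_1\mu'').
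\ee
Shifting $\mu'$ by integers amounts to letting $h$ run over all of $\ZZ$, so we get a sum over $\xi\in\Lambda$. Note that $W_\xi=\mu'+\frac12rY+i(\beta-rx)\cdot y$. Apart from $\eta^{-12}$, the coefficients of $2\pi i\tau_1$ and of $-2\pi\tau_2$ in the exponent are respectively
\begin{align}
\tfrac12(a-s)(s-b)-\tfrac12(rx-\beta)^2-r\mu'&=-\tfrac12\xi^2,\\
\tfrac12(a-s)(s-b)+\tfrac12\|rx-\beta\|^2+{r^2Y\over4}+{\mu'^2\over Y}&=-\tfrac12\xi^2+{|W_\xi|^2\over Y}.\label{mass}
\end{align}
Therefore
\be
\label{charges}
\sum_{l\in\ZZ}\CI_{r,l}={\tau_2\over4\eta^{12}}\sum_{\xi=(r,*,*,*,*)}\kappa_\alpha(\xi)\,q^{-\xi^2/2}\,e^{-2\pi\tau_2|W_\xi|^2/Y}.
\ee
Write $\eta^{-12}=\sum_{n\ge0}\chi_nq^{n-1/2}$, with $\chi_0=1$. The integral over $\tau_1$ keeps the vectors with $\xi^2=2n-1\ge-1$. The contribution of such a vector to the region $\tau_2\ge1$ is
\be
\label{term}
{1\over4}\,\kappa_\alpha(\xi)\,\chi_n\int_1^R{d\tau_2\over\tau_2}\,e^{-2\pi\tau_2|W_\xi|^2/Y}.
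\ee
We show in Appendix B that, near any point of $\CT$, the only failure of $I$ to be real analytic comes from finitely many terms (\ref{term}) for which $W_\xi$ vanishes.

\subsection{Zeros and poles}

Let us find these terms. If $r=0$, then $\kappa_\alpha(\xi)\ne0$ requires $ab\le-1$, so $\xi^2\ge-1$ gives $\beta^2\ge0$. The equation ${\rm Im}\,W_\xi=\beta\cdot y=0$ then forces $\beta=0$. Hence $(a,b)=(1,-1)$, and $W_\xi=0$ gives $h=0$. This is the vector $-\delta$. It has $\kappa_\alpha=2$, and it produces exactly the term $\frac12\log R$ subtracted in (\ref{integral}).

If $r\ne0$, the equation $W_\xi=0$ is that of the smooth quadric
\be
\label{quadric}
H_\xi:\qquad (rt-\beta)^2=\xi^2+(a-r\alpha)(r\alpha-b).
\ee
When $(rt-\beta)^2$ is real, $rx-\beta$ is orthogonal to $y$, and so
\be
\label{height}
(rt-\beta)^2=(rx-\beta)^2-r^2Y\le-r^2Y<0 .
\ee
The second term on the right of (\ref{quadric}) is nonnegative. Thus $H_\xi$ meets $\CT$ only if $\xi$ is a root and $(a-r\alpha)(r\alpha-b)<1$. Such a root contributes $-\frac14\kappa_\alpha(\xi)\log|W_\xi|^2$ to $I$. The sectors $r$ and $-r$ contribute equally, so locally
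\be
\label{logsing}
I=-\sum_{\xi^2=-1,\ r>0}\kappa_\alpha(\xi)\log|W_\xi|+\text{real analytic},
\ee
where the sum is over the finitely many quadrics through the given point.

The numbers $4\kappa_\alpha$ are integers and $\CT$ is convex. There is therefore a meromorphic function $\varphi$ on $\CT$ with divisor $-4\sum_{r>0}\kappa_\alpha(\xi)H_\xi$. By (\ref{logsing}), the function
\[
4(I-c_0)+2\log Y-\log|\varphi|
\]
is real analytic on all of $\CT$. By (\ref{logZ}) it is pluriharmonic for $Y>2$. It is then pluriharmonic everywhere, and so it is the real part of a holomorphic function $u$. Up to a constant phase, $\varphi e^u$ agrees with $Z^2$ for $Y>2$.

We have proved our main result. {\it For every real $\alpha$, the function $Z(\alpha,t)^2$ extends meromorphically to $\CT$, the identity (\ref{logZ}) holds on $\CT$, and}
\be
\label{divisor}
{\rm div}\,Z(\alpha,\cdot)=-2\sum_{\substack{\xi^2=-1\\ r>0}}\kappa_\alpha(\xi)\,H_\xi .
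\ee
The sum is locally finite, and multiplicities add when quadrics coincide. If $\alpha$ is irrational or has even denominator, the numbers $2\kappa_\alpha$ are integers, and the same argument shows that $Z$ itself is meromorphic.

We can now read off the region of convergence. Let $0\le\alpha\le1$. By (\ref{height}), the quadrics with $r\ge2$ lie in $Y\le1/4$. For $r=1$ and $0<\alpha<1$, the product $(a-\alpha)(\alpha-b)$ is smallest exactly for $(a,b)=(1,0)$. The outermost singularities are thus the quadrics
\be
(t-\beta)^2=-(1-\alpha+\alpha^2),\qquad\beta\in L,
\ee
on which $Z$ has a double pole. For $\alpha=0,1$ they are simple poles of $Z^2$.

It follows that $F$ is holomorphic and periodic on the convex tube $Y>1-\alpha+\alpha^2$, so its Fourier series converges absolutely there. Suppose it converged absolutely at some $y$ with $y^2\le1-\alpha+\alpha^2$. Then $F$ would be bounded on the ray $t=i\varsigma y$, $\varsigma\ge1$, as $t^2$ approaches $-(1-\alpha+\alpha^2)$. This contradicts the pole. Hence {\it the series $\sum_{\beta}F_\beta(\alpha)\,\E(\beta\cdot t)$ defined by (\ref{free}) converges absolutely if and only if}
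\be
\label{radius}
Y>1-\alpha+\alpha^2 .
\ee
As a check, $\psi(0,\tau)=\eta(2\tau)^8/\eta(\tau)^{16}$ has effective central charge $12$, while $\psi(\frac12,\tau)=\eta(4\tau)^4/(\eta(\tau)^8\eta(2\tau)^4)$ has effective central charge $9$. Their ratio is the value $3/4$ of (\ref{radius}) at $\alpha=1/2$.

\subsection{BPS content of the singularities}

At $\alpha=0$ only the second case of (\ref{kappa}) gives quadrics, with $(a,b)=(1,0)$ and $\kappa_0=1/4$. They are labelled by the solutions of $\beta^2-rh=-1$. These are the Mukai vectors $(r,\beta,h/2)$ of square $-1$, that is, the charges of rigid D4-D2-D0 states on the Enriques fibre. We recover the known divisor of $Z(0,t)^{-2}=\Phi(t)$.

For $0<\alpha<1$ each of these loci splits. Take a single D4-brane, $r=1$ and $\beta=0$. The roots with $(a,b)=(j,0)$ contribute the order $2j(-1)^j$ on the quadrics
\be
t^2+1+\alpha^2=j\alpha,\qquad 1\le j<\alpha+\alpha^{-1}.
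\ee
In terms of $w=-(t^2+1+\alpha^2)/2\alpha$, these are the first zeros and poles of
\be
{G(1+w)^8\over G(1+2w)^2},
\ee
where $G$ is the Barnes function. The exponents $8$ and $-2$ are the indices of the hypermultiplets and of the W-boson of $SU(2)$ gauge theory with four flavours, which is the theory found on this locus in \cite{fhsv}. They are also the first entries in the twisted and untwisted tables of \cite{km}. The compact geometry cuts off the infinite sequence of zeros and poles after about $1/\alpha$ terms.

\section{Rational couplings}

\subsection{Automorphic properties}

From now on $\alpha=p/N$ in lowest terms. In the first case of (\ref{kappa}) we have $(a-s)(s-b)\ge(a-b)/2N$. By (\ref{mass}), the sum of (\ref{charges}) over all $r$ then converges absolutely:
\be
\label{covariant}
\CI={\tau_2\over4\eta^{12}}\sum_{\xi\in\Lambda}\kappa_\alpha(\xi)\,q^{-\xi^2/2}\exp\Bigl(-4\pi\tau_2{|\langle\xi,\omega\rangle|^2\over\langle\omega,\bar\omega\rangle}\Bigr),\qquad\omega=\omega_\alpha(t).
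\ee
The weight $\kappa_\alpha$ can be described without coordinates. By (\ref{products}), the two cases of (\ref{kappa}) are
\be
|\langle\xi,\nu_\alpha\rangle|<\langle\xi,\delta\rangle\qquad\text{and}\qquad 0<\langle\xi,\nu_\alpha\rangle=\langle\xi,\delta\rangle\le N/2 .
\ee
Moreover $\epsilon(\xi)=1$ if and only if $\langle\xi,\delta\rangle\notin\ZZ$ or $\langle\xi-\delta,\Lambda\rangle\subset\ZZ$. Hence $\CI$ and $I$ depend only on $N$, $\delta$, $\nu_\alpha$ and the line spanned by $\omega$. They are unchanged when these vectors are moved by an isometry of $\Lambda$.

Every null vector orthogonal to $\delta$ and $\nu_\alpha$, with $\langle\omega,\bar\omega\rangle>0$, is $J\omega_\alpha(\pm t)$ for some $J\ne0$ and $t\in\CT$. The isometry $\beta\to-\beta$ fixes $\delta$ and $\nu_\alpha$ and exchanges the two signs. We define a meromorphic function on the cone of these vectors by
\be
\CZ_\alpha\bigl(J\omega_\alpha(\pm t)\bigr)=J^4\,Z(\alpha,t)^2 .
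\ee
Equation (\ref{logZ}) becomes
\be
\label{norm}
|\CZ_\alpha(\omega)|=\tfrac14\langle\omega,\bar\omega\rangle^2\,e^{4(I-c_0)} .
\ee
Recall that $c_0$ is independent of $\alpha$. We obtain the following transformation law. {\it If $\alpha$ and $\alpha'$ have the same denominator, and $g\in O(\Lambda)$ satisfies $g\delta=\delta$ and $g\nu_\alpha=\nu_{\alpha'}$, then}
\be
\label{duality}
\CZ_{\alpha'}(g\omega)=u(g)\,\CZ_\alpha(\omega),\qquad|u(g)|=1,
\ee
{\it with $u(g)$ constant on each of the two components of the cone.}

The space orthogonal to $\delta$ and $\nu_\alpha$ is rational of signature $(2,10)$, and the stabilizer of these two vectors acts on it as an arithmetic group. Taking $\alpha'=\alpha$, we see that $Z(p/N,t)^2$ is a meromorphic automorphic form of weight $-4$, with a unitary character. In contrast to the $F_g$ with $g\ge2$, it needs no non-holomorphic completion.

\subsection{Dualities between different couplings}

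Arrange the first four coordinates of $\xi$ in a matrix $X=\left(\begin{smallmatrix}h&a\\ b&r\end{smallmatrix}\right)$, so that $\xi^2=\beta^2-\det X$. The matrix of $\delta$ is antisymmetric. With $w_\alpha=(\alpha,1)^T$ and $w_\infty=(1,0)^T$, the matrices of $\nu_\alpha$ and $\omega_\alpha(t)$ are
\be
w_\alpha w_\infty^T+w_\infty w_\alpha^T,\qquad w_\alpha w_\alpha^T+t^2\,w_\infty w_\infty^T .
\ee
Let $pp'\equiv-1$ mod $N$ and $\alpha'=p'/N$. There is a matrix $M=\left(\begin{smallmatrix}p'&*\\ N&-p\end{smallmatrix}\right)$ in ${\rm SL}(2,\ZZ)$, and it satisfies $Mw_\infty=Nw_{\alpha'}$ and $Mw_\alpha=-w_\infty/N$. The isometry $g:(X,\beta)\mapsto(-MX^TM^T,\beta)$ fixes $\delta$, and
\be
g\nu_\alpha=\nu_{\alpha'},\qquad g\,\omega_\alpha(t)=-N^2t^2\;\omega_{\alpha'}\Bigl(-{t\over N^2t^2}\Bigr).
\ee
This proves (\ref{inversion}) up to a constant phase.

To find the phase, restrict to a ray $t=i\varsigma y$ with $y$ generic. There $Z^2$ is real, and it tends to $1$ as $\varsigma\to\infty$. The ray meets only quadrics with $\beta=0$, and it meets them transversally. The order of $Z^2$ contributed by a root is odd only in the second case of (\ref{kappa}) with $N$ odd. For $\beta=0$ the equation $ab-rh=-1$ then forces $(r,b)$ to be the coprime pair with ratio $b/r$ equal to the coupling, and it determines $a$ uniquely. So $Z^2$ changes sign once along the ray if $N$ is odd, and never if $N$ is even. The inversion exchanges the two ends of the ray, so the phase is $(-1)^N$.

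The inversion can be tested against (\ref{divisor}). Take $\alpha=2/7$ and $\alpha'=3/7$. The outermost double pole of $Z(\alpha,\cdot)$, at $t^2=-39/49$, should reappear for $Z(\alpha',\cdot)$ at $t^2=-1/(49\cdot39)$. This is indeed the quadric of the root $(39,7,17,16,0)$, which has $\kappa_{\alpha'}=1$.

Other numerators are reached with more general isometries. Let $f,f'$ be null generators of $\Gamma^{1,1}\subset L$, and write $\beta=mf+nf'+\vec q$. The following isometries of $\Lambda$ fix $\delta$:
\begin{align}
g_M:&\quad\begin{pmatrix}h&2n\\ m&r\end{pmatrix}\mapsto M\begin{pmatrix}h&2n\\ m&r\end{pmatrix},\qquad M\in{\rm SL}(2,\ZZ),\ \ M_{12}\ {\rm even},\\
g'_k:&\quad(a,b,m)\mapsto\bigl(a+2kn,\ b+2kn,\ m-k(a+b)-2k^2n\bigr),\\
g''_k:&\quad(a,b,h)\mapsto\bigl(a-kr,\ b-kr,\ h-k(a+b)+k^2r\bigr).
\end{align}
Given any $p'$ prime to $N$, choose an odd integer $A$ with $Ap\equiv p'$ mod $N$. Since $A$ is prime to $2N$, there is an admissible $M$ with first column $(A,N)$. Then $g'_pg_M$ maps $\nu_{p/N}$ to $\nu_{Ap/N}$. As $Z$ is periodic in $\alpha$, (\ref{duality}) shows that {\it all couplings with denominator $N$ give the same automorphic form}, up to a change of coordinates and a constant phase.

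\subsection{The BHM reduction}

Let $L'$ be the lattice of vectors $\gamma=(r,h,\vec q\,)$, with $\gamma^2=-rh-\vec q^{\;2}$. After doubling the norm it is the lattice $\Gamma^{1,1}\oplus E_8(-2)$ of the BHM reduction. Let $T$ lie in the tube domain of $L'$, put $Y'=({\rm Im}\,T)^2$, and let $\gamma>0$ mean $\gamma\cdot{\rm Im}\,T>0$. Summed over the genus, the formula of section 4.2 of \cite{km} is
\be
\label{bhm}
F^{\rm BHM}(z,T)=\sum_{\gamma>0}\sum_{k\ge1}{(-1)^{r+h}\over k}\,\widetilde C_{\gamma^2}(kz)\,\E(k\gamma\cdot T),
\ee
where
\be
\label{bhmgen}
\sum_{j\ge-1}\widetilde C_j(z)\,q^{j/2}={2\over\eta^{12}}\Bigl(K\bigl(\tfrac z2,\tfrac\tau2\bigr)-4K(z,2\tau)\Bigr).
\ee
The function $K$ is defined in (\ref{K}), and $\pi z$ is the coupling called $\lambda_+$ in \cite{km}. Since $\widetilde C_{-1}(z)=1/(2\cos^2\frac{\pi z}2)$, the series has infinite coefficients at $\lambda_+=2\pi p/N$ when $N$ is even. We therefore take $N$ odd and $z=2p/N$.

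By (\ref{Kexp}), the bracket in (\ref{bhmgen}) is $\sum\pm(a-b)\zeta^{(a+b)/2}q^{-ab/2}$, with a minus sign exactly when $a$ and $b$ are both even. For $ab+rh$ odd, this sign times $(-1)^{r+h}$ is the sign $\epsilon$ of (\ref{sign}). Comparing with (\ref{expansion}),
\be
\label{match}
(-1)^{r+h}\,\widetilde C_{\gamma^2}(z)=8\times\bigl(\text{coefficient of $q^{\gamma^2/2}$ in }\phi_{rh}(z,\tau)\bigr).
\ee

Now take $M=\left(\begin{smallmatrix}N&1-N\\ -1&1\end{smallmatrix}\right)$, which is admissible because $N$ is odd. The isometry $g=g''_pg_M$ maps $\nu_{p/N}$ to $\nu'=\nu_0-zf$. The norm on $\Lambda$ can be written as $\xi^2=\gamma^2+ab+2mn$, which has the original form under the dictionary
\be
\label{dictionary}
(r,\ h,\ \beta,\ \alpha,\ t)\ \longrightarrow\ (n,\ -2m,\ \gamma,\ z,\ T).
\ee
This dictionary turns $\nu_\alpha$ into $\nu'$. It turns $\omega_\alpha(t)$ into a null vector $\omega'_z(T)$ orthogonal to $\delta$ and $\nu'$.

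Let $\theta^{rh}_{n,l}$ be the theta function (\ref{theta}) for the vectors of $L'$ with given parities of $r$ and $h$. Consider
\be
\label{bhmintegrand}
\CI'_z=\sqrt{Y'\tau_2\over2}\sum_{(n,l)\in\ZZ^2}\exp\Bigl(-{\pi Y'|n\tau+l|^2\over2\tau_2}\Bigr)\sum_{r,h=0,1}\theta^{rh}_{n,l}\;\phi_{rh}[nz,lz].
\ee
The poles of the $\phi_{rh}$ are at integer points with an odd coordinate, and $(nz,lz)$ is never such a point. It takes finitely many values modulo $2$, so the bound (\ref{bound}) holds without the polynomial factor.

We perform the Poisson summation of section 3.3 on (\ref{bhmintegrand}), with the dictionary (\ref{dictionary}). It produces the sum over $m\in\ZZ$, and the sign $\epsilon$ is now carried by $\gamma$ and $a,b$. The shift (\ref{shift}) becomes $(a,m)\to(a+N,m-p)$. It reverses $\epsilon$ on the row $b=nz$, since there $b$ is even and $r,h$ are odd. The result is exactly (\ref{covariant}) for the vectors $\delta$, $\nu'$ and $\omega'_z(T)$. By invariance, $\CI'_z$ is the integrand at coupling $p/N$ and at the point $g^{-1}\omega'_z(T)$. In the same way, $\CI'_0$ is the integrand at coupling $0$ and at the point $\omega'_0(T)$.

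From $\psi_{rl}|M=\psi_{(r,l)M}$ and (\ref{expansion}) we get
\be
\phi_{rh}|T=(-1)^{rh}\phi_{rh},\qquad\phi_{rh}|S={1\over2}\sum_{r',h'}(-1)^{rh'+r'h}\,\phi_{r'h'},
\ee
where $S,T$ are the modular generators. The theta functions $\theta^{rh}$ are mixed by the same orthogonal matrices, since $L'$ is the dual of $\Gamma^{1,1}(2)\oplus E_8(-1)$. So the modular group again permutes the terms $(n,l)$, and we can unfold $\CI'_z-\CI'_0$ as in (\ref{unfold}).

The term $(n,l)=(0,0)$ does not depend on $z$ and cancels in the difference. So does the term $\gamma=0$, because the constant term of $\phi_{00}=\frac12\psi$ is $\frac12$. All $k\ge1$ now occur. The functions $\phi_{rh}(kz,\tau)$ are finitely many weakly holomorphic modular forms, so their $j$-th coefficients are bounded by $e^{{\rm const}\sqrt j}$. The unfolded sum therefore converges if $Y'$ is large and ${\rm Im}\,T$ is not orthogonal to a vector of norm $-1$. Using (\ref{match}), the difference of the two integrals is $\frac12{\rm Re}\,\bigl(F^{\rm BHM}(z,T)-F^{\rm BHM}(0,T)\bigr)$. By (\ref{norm}),
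\be
{\CZ_{p/N}\bigl(g^{-1}\omega'_z(T)\bigr)\over\CZ_0\bigl(\omega'_0(T)\bigr)}=u\,\exp\Bigl(2F^{\rm BHM}(z,T)-2F^{\rm BHM}(0,T)\Bigr),\qquad|u|=1 .
\ee

The denominator on the left is the inverse of $\Phi$ at its second cusp. By \cite{b1} and Example 13.7 of \cite{b2}, $\Phi$ is there a constant times $\E(\rho\cdot T)\exp(-2F^{\rm BHM}(0,T))$, where $\rho$ is the Weyl vector of the chamber containing ${\rm Im}\,T$. The final formula, for odd $N$, is
\be
\CZ_{p/N}\bigl(g^{-1}\omega'_{2p/N}(T)\bigr)={\rm const}\cdot\E(-\rho\cdot T)\,\exp\bigl(2F^{\rm BHM}(2p/N,T)\bigr).
\ee
Thus {\it the two reductions of \cite{km}, summed over all genera at the couplings $\lambda=\lambda_+=2\pi p/N$, are expansions of one automorphic form at two different cusps.}

\appendix

\section{Theta functions and modular forms}

Let
\be
\label{K}
K(z,\tau)=-{\eta(\tau)^6\over\vartheta_1(z|\tau)^2}={\zeta\over(1-\zeta)^2}\prod_{n\ge1}{(1-q^n)^4\over(1-\zeta q^n)^2(1-\zeta^{-1}q^n)^2}.
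\ee
For $\sigma={\rm Im}\,z/\tau_2\notin\ZZ$ one has
\be
\label{Kexp}
K(z,\tau)=\sum_{\substack{a,b\in\ZZ\\ b<\sigma<a}}(a-b)\,\zeta^{a+b}q^{-ab}.
\ee
For $0<\sigma<1$ this is the classical expansion recalled in section 2.2 of \cite{o}, which follows from \cite{z}. The other strips follow from $K(z+\tau,\tau)=q\zeta^2K(z,\tau)$.

Comparing product formulae gives
\be
\label{psi01}
\psi={\eta(2\tau)^8\over\eta(\tau)^{16}}\,{\vartheta_4(0|2\tau)^2\over\vartheta_4(z|2\tau)^2}={q^{-1/2}\zeta^{-1}\over\eta(\tau)^{12}}\,K(z+\tau,2\tau).
\ee
The first form shows that $\psi|M=\psi$ for $M\in\Gamma_0(2)$. The standard $S$-transformations of $\eta$ and $\vartheta_4$ give
\be
\label{psi10}
\psi_{10}={\eta(\tau/2)^6\over4\,\eta(\tau)^{12}\,\vartheta_2(\frac z2|\frac\tau2)^2}=-{1\over4\,\eta(\tau)^{12}}\,K\Bigl({z+1\over2},{\tau\over2}\Bigr),\qquad\psi_{11}(z,\tau)=\psi_{10}(z,\tau+1).
\ee
Inserting (\ref{Kexp}), we find for $l=0,1$
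\begin{align}
\psi_{01}&={1\over2\eta^{12}}\sum_{\substack{b<\sigma<a\\ ab\ {\rm odd}}}(a-b)\,\zeta^{(a+b)/2}q^{-ab/2},\\
\psi_{1l}&=-{1\over4\eta^{12}}\sum_{b<\sigma<a}(-1)^{a+b+l(ab+1)}(a-b)\,\zeta^{(a+b)/2}q^{-ab/2}.
\end{align}
These two formulae are equivalent to (\ref{expansion}).

By (\ref{psi10}), $\psi(0,i\tau_2)\le{\rm const}\cdot e^{\pi/\tau_2}$ for $\tau_2\le1$. The coefficients are positive, so $C_m(0)\le e^{2\pi m\tau_2}\psi(0,i\tau_2)$. Choosing $\tau_2=1/\sqrt{2m}$ gives (\ref{growth}).

By (\ref{psi01}) and (\ref{psi10}), the poles of $\psi_{01}[s,s']$, $\psi_{10}[s,s']$ and $\psi_{11}[s,s']$ are at the integer points where, respectively, $s$, $s'$ and $s+s'$ is odd. Let $\Delta$ be the distance from $(s,s')$ to the nearest pole. We claim that, for $\tau\in\CF$,
\be
\label{polebound}
|\psi_{rl}[s,s'](\tau)|\le{\rm const}\cdot e^{\pi\tau_2}\,\Delta^{-2}.
\ee
The left side is even in $(s,s')$. It has period $2$ in $s$ for $\psi_{01}$, and period $1$ in $s$ for $\psi_{10}$. We may thus assume $0\le s\le1$ in the first case and $0\le s\le\frac12$ in the second. Only one factor in the denominator of the product formula can then be small. With $z=s\tau+s'$,
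\be
|\psi_{01}[s,s']|\le{{\rm const}\cdot|q|^{-s^2/2}\over|1-\E(\tau-z)|^2},\qquad
|\psi_{10}[s,s']|\le{{\rm const}\cdot|q|^{-1/2+s(1-s)/2}\over|1+\E(z/2)|^2}.
\ee
Both powers of $|q|$ are at most $e^{\pi\tau_2}$. Both denominators are at least a constant times $\Delta^2$, as long as $\tau_2\ge\sqrt3/2$ and $|\tau_1|\le3/2$. This proves (\ref{polebound}), including the case of $\psi_{11}$, which is obtained by $\tau\to\tau+1$.

\section{Convergence of the one-loop integral}

Fix a real $\alpha$ and a point $t_0=x_0+iy_0$ of $\CT$. To prove real analyticity we let $x$ and $y$ vary in a small complex neighbourhood $U$ of $(x_0,y_0)$, and we show that the sums and integrals converge uniformly on $U$.

Each summand of $\CI_{r,l}$ has the form $\sqrt{Y\tau_2/2}\;\psi_{rl}[r\alpha,l\alpha]\,e^{-Q}$. Here $Q$ is a quadratic form in the real variables
\be
V=\bigl(\sqrt{\tau_2}\,(\beta-rx_0),\ \sqrt{\tau_2}\,r,\ l/\sqrt{\tau_2}\bigr).
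\ee
Its coefficients are holomorphic on $U$, and they depend on $\tau$ only polynomially through $\tau_1/\tau_2$, which is bounded on $\CF$. At $(x_0,y_0)$ the real part of $Q$ is positive definite. After shrinking $U$, there is therefore $\varepsilon>0$ such that ${\rm Re}\,Q\ge\varepsilon|V|^2$ for all $\tau\in\CF$ and all points of $U$.

Together with (\ref{bound}), this shows that the integral of $\CI$ over the compact region $\CF_1$ is holomorphic on $U$. Choose $r_0$ with $\varepsilon r_0^2>2\pi$ and $r_0^2y_0^2>2$. The terms with $|r|>r_0$ decay exponentially in $\tau_2$, uniformly on $U$, so their integral over $\tau_2\ge1$ is holomorphic as well. By (\ref{height}), their quadrics stay away from $t_0$.

There remain the finitely many sectors $|r|\le r_0$ in the region $\tau_2\ge1$. They are given by the sum of the terms (\ref{term}). Put $D_\xi=|W_\xi|^2/Y$. By (\ref{mass}),
\be
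D_\xi=n-\tfrac12+\tfrac12(a-s)(s-b)+\Bigl(\tfrac12\|rx-\beta\|^2+{r^2Y\over4}+{\mu'^2\over Y}\Bigr).
\ee
The expression in brackets is a quadratic form in $(\beta,r,\mu)$. It is positive definite at $t_0$, and its coefficients are holomorphic on $U$. For fixed $r$, the product $(a-s)(s-b)$ is at least a positive constant times $a-b$, except for the finitely many pairs $(a,b)$ in the second case of (\ref{kappa}). Shrinking $U$ again, we get
\be
{\rm Re}\,D_\xi\ge n+\varepsilon'\bigl((a-b)+|\beta|^2+\mu^2\bigr)-{\rm const},\qquad\varepsilon'>0,
\ee
where $|\cdot|$ is any fixed Euclidean norm.

The numbers $\chi_ne^{-2\pi n}$ are bounded, so $\sum_\xi|\kappa_\alpha(\xi)|\,\chi_n\,e^{-2\pi{\rm Re}\,D_\xi}$ converges uniformly on $U$. All but finitely many $\xi$ have ${\rm Re}\,D_\xi\ge1$ on $U$, and their terms (\ref{term}) add up to a holomorphic function as $R\to\infty$. For each of the remaining $\xi\ne-\delta$ we use
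\be
\int_1^\infty{d\tau_2\over\tau_2}\,e^{-2\pi\tau_2D}=-\log D+\text{(an entire function of $D$)} .
\ee
This is real analytic at $t_0$ unless $W_\xi(t_0)=0$. The limit (\ref{integral}) therefore exists away from the quadrics, these are locally finite, and the singularities of $I$ are as stated in (\ref{logsing}).

\end{document}
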